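\documentclass[11pt,twoside]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\dl}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\ls}{\lesssim}
\newcommand{\bl}{\boldsymbol\ell}
\newcommand{\bs}{\boldsymbol\varsigma}
\newcommand{\bb}{\mathbf b}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\sH}{\mathscr H}
\newcommand{\Elo}{E^{\rm lo}}
\newcommand{\Ehi}{E^{\rm hi}}
\DeclareMathOperator{\opdiv}{div}
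\DeclareMathOperator{\opcurl}{curl}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{On the global existence and lifespan of smooth solutions to the compressible Euler equations with time-dependent damping on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study smooth solutions of size $\ve$ to the compressible Euler equations
\[
\p_t\rho+\opdiv(\rho u)=0,\qquad
\p_t(\rho u)+\opdiv(\rho u\otimes u)+\nabla p(\rho)=-\frac{\mu}{(1+t)^\la}\,\rho u
\]
on the round sphere $\Sp^d$ $(d=2,3)$, with $\la\ge1$, $\mu\ge0$ and an arbitrary pressure law. Sound does not disperse on a closed manifold. The argument that gives the critical pair $(\la,\mu)=(1,3-d)$ in $\R^d$ therefore predicts the critical value $\mu=2$ and, without damping, shocks at time $1/\ve$. We show that both predictions fail on spheres. There are three cases:

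Case 1: $\la=1$, irrotational data, $\mu>\frac13$ for $d=2$ and $\mu>\frac12$ for $d=3$;

Case 2: $\la=1$, $\mu>1$, arbitrary vorticity;

Case 3: the remaining ones, including the undamped equations.

\noindent The solution is global in Case 1 and Case 2. In Case 3, irrotational solutions live at least for times $\ve^{-6+\dl}$ on $\Sp^2$ and $\ve^{-4+\dl}$ on $\Sp^3$, for every $\dl>0$. Thus shocks are delayed much longer on $\Sp^2$ than in the plane. No symmetry, null condition or generic parameter is used. The proof rests on the arithmetic of the acoustic eigenfrequencies.
\end{abstract}

\section{Introduction}

This paper deals with the Cauchy problem
\begin{equation}\label{euler}
\left\{\enspace
\begin{aligned}
&\p_t\rho+\opdiv(\rho u)=0,\\
&\p_t(\rho u)+\opdiv(\rho u\otimes u)+\nabla p(\rho)=-\al(t)\rho u,\\
&\rho(0,x)=\bar\rho+\ve\rho_0(x),\quad u(0,x)=\ve u_0(x)
\end{aligned}
\right.
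\end{equation}
on the unit sphere $\Sp^d$, $d=2,3$. Here $\rho$ is the density, the tangent field $u$ is the velocity, and $\al(t)=\mu(1+t)^{-\la}$ with $\la\ge1$ and $\mu\ge0$. The pressure $p$ is any smooth function with $p'(\bar\rho)>0$. This covers all polytropic gases and the non-rotating shallow water equations on $\Sp^2$. We take $\bar\rho>0$ to be the mean density and assume
\begin{equation}\label{data}
\rho_0,u_0\in C^\infty,\qquad \int_{\Sp^d}\rho_0=0,\qquad \|\rho_0\|_{H^s}+\|u_0\|_{H^s}\le1,
\end{equation}
where $s$ is a large even integer. The lifespan of the smooth solution is denoted by $T_\ve$.

For $\mu=0$, small smooth flows of a polytropic gas in flat space generally break down. This goes back to Lax \cite{Lax} in one dimension, and to Sideris \cite{Sideris} and Rammaha \cite{Rammaha} in three and two dimensions. For localized irrotational data the lifespan is typically of order $\ve^{-2}$ in $\R^2$ \cite{Alinhac} and exponentially large in $\R^3$ \cite{CM}. In $\R^3$ all small nontrivial compactly supported irrotational data form shocks \cite{KWYY}. On a flat torus, plane waves form shocks at time $O(1/\ve)$ \cite{Lax}.

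For $\mu>0$, constant damping gives global small solutions \cite{STW}, and the borderline rate is $\la=1$. At this rate the critical value of $\mu$ is $2$ on the line \cite{Pan1,Pan2}. Hou, Witt and Yin \cite{HWY} and Hou and Yin \cite{HY} found the critical value $3-d$ for irrotational flows in $\R^d$, $d=2,3$. For $\mu>2$, global existence follows from energy estimates that use neither dispersion nor irrotationality; see \cite[Remark 3.2]{HY} and also \cite{CPSZ}.

One rule accounts for all these results: shocks are avoided as long as the time integral of the amplitude of sound stays small. In $\R^d$ with $\la=1$ this amplitude is $\ve t^{-(d-1+\mu)/2}$. On a closed manifold it is only $\ve t^{-\mu/2}$. The rule then predicts the critical value $\mu=2$, and $T_\ve\approx1/\ve$ when $\mu=0$. Is this behavior forced by the absence of dispersion? We show that on spheres it is not. Put
\begin{equation}\label{kappa}
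\ka=6\quad\text{for } d=2,\qquad \ka=4\quad\text{for } d=3,
\end{equation}
and consider three cases:

{\bf Case 1}: $\la=1$, $\mu>2/\ka$ and $\opcurl u_0\equiv0$;

{\bf Case 2}: $\la=1$, $\mu>1$;

{\bf Case 3}: all other cases, including $\mu=0$.

\noindent We begin with global existence.

\begin{theorem}[\bf Global existence for Case 1]\label{thm1}
Let $\la=1$, with $\mu>\frac13$ if $d=2$ and $\mu>\frac12$ if $d=3$. For every sufficiently large even $s$ there are $\ve_0,C>0$ with the following property. If \eqref{data} holds, $\opcurl u_0\equiv0$ and $\ve\le\ve_0$, then \eqref{euler} has a global $C^\infty$ solution, and
\begin{equation}\label{decay}
\|\rho(t)-\bar\rho\|_{H^s}+\|u(t)\|_{H^s}\le C\ve(1+t)^{-\mu/2}.
\end{equation}
\end{theorem}

\begin{theorem}[\bf Global existence for Case 2]\label{thm2}
If $\la=1$ and $\mu>1$, the conclusion of Theorem \ref{thm1} holds without the assumption $\opcurl u_0\equiv0$. Moreover, $\|\opcurl u(t)\|_{H^{s-1}}\le C\ve(1+t)^{-\mu}$.
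\end{theorem}

The next result needs no damping.

\begin{theorem}[\bf Lifespan for Case 3]\label{thm3}
Let $\la\ge1$, $\mu\ge0$ and $0<\dl<\frac12$. For every sufficiently large even $s$ there are $\ve_0,c_0,C>0$ with the following property. Assume \eqref{data} and $\ve\le\ve_0$, and put $\eta=\|\opcurl u(0)\|_{H^{s-1}}$. Then
\begin{equation}\label{life}
T_\ve\ge c_0\,\ve^{-\ka+\dl}\quad\text{if }\eta=0,\qquad
T_\ve\ge\frac{c_0}{\ve^2+\eta}\quad\text{in general}.
\end{equation}
Up to these times, $\|\rho-\bar\rho\|_{H^s}+\|u\|_{H^s}\le C\ve$.
\end{theorem}

\begin{remark}
Let $d=2$, $\la=1$ and $\frac13<\mu\le1$. In the plane, small solutions can blow up \cite[Theorem 1.3]{HY}. On the sphere, all small irrotational solutions are global. Without damping, the lifespans on the flat torus, the plane and the sphere are $\ve^{-1}$, $\ve^{-2}$ and at least $\ve^{-6+\dl}$. We know of no earlier improvement of $1/\ve$ by a power of $\ve$ for the undamped polytropic Euler equations on a closed manifold of dimension $d\ge2$.
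\end{remark}

\begin{remark}
Whether irrotationality can be dropped when $\la=1$ is asked for $\R^d$ in \cite[Remark 1.3]{HY}. Theorem \ref{thm2} concerns the same question on spheres. The condition $\mu>1$ says that the decay rate of the vorticity is integrable in time. By lifting, all three theorems also hold on closed manifolds of constant positive curvature in dimensions two and three.
\end{remark}

\begin{remark}
We do not prove that the exponents in Theorems \ref{thm1}--\ref{thm3} are optimal, nor that $T_\ve$ is ever finite for small $\ve$. The value of $\ka$ is the limit of our method. Indeed, the eigenfrequencies $\om_\ell=\sqrt{\ell(\ell+d-1)}$ have the exact resonances
\[
\om_{49}+\om_1=6\,\om_8\quad(d=2),\qquad \om_{25}+\om_1=4\,\om_6\quad(d=3),
\]
which involve $\ka+2$ waves and satisfy the selection rule \eqref{sel}.
\end{remark}

\begin{remark}
The closest earlier results concern Klein--Gordon equations on spheres, for almost every mass \cite{DS,BDGS}. In particular, Delort \cite{Delort} proved almost global existence for quasilinear Hamiltonian perturbations. These results do not apply here, since the mass is zero and there is no parameter to vary. Difficulties of this kind for water waves are discussed in \cite{Shao,FMM}.

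Several of our tools come from this literature. The use of small divisor bounds that lose a power of the largest frequency, together with a splitting into low and high frequencies, follows \cite{BFG,BBGI}. Averaging of operators along a periodic flow comes from \cite{Weinstein,BGMR}. Decoupling a quasilinear system up to smoothing terms is used in \cite{BD}, and placing the normal form in the energy is used in \cite{Delort,HITW}.
\end{remark}

We now outline the proofs. After rescaling $\rho$ and $t$, we may assume $\bar\rho=1$ and $p'(1)=1$. This changes the constants in $\al$, but apart from the growth of $\int_0^t\al$ we only use
\begin{equation}\label{alpha}
\al\ge0,\qquad \int_0^\infty(\al^2+|\al'|)\,dt<\infty .
\end{equation}
Write $\rho=1+r$ and $u=\nabla\phi+v$, where $\int\phi=0$ and $\opdiv v=0$. With $\La$ as in the conventions below, set
\begin{equation}\label{ZAB}
Z=r+i\La\phi,\qquad A(t)=\|Z(t)\|_s,\qquad B(t)=\|v(t)\|_s .
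\end{equation}
Thus $A$ measures the sound. Since $\Sp^d$ has no harmonic one-forms, $B\approx\|\opcurl u\|_{s-1}$. The linearized undamped equation is $\p_tZ=-i\La Z$. The main task is to construct an energy $E\approx A^2$ such that $|E'|\ls A^{\ka+2-\dl}$ for undamped irrotational flows. It is the sum of two parts, separated at a frequency $R$ that is a small negative power of the amplitude.

Below $R$ we use a Birkhoff normal form. Two rationally dependent eigenfrequencies have a large ratio, so there is no nontrivial resonance among $\ka+1$ or fewer waves. The normal form loses derivatives, but below $R$ this costs only a fixed power of $R$.

Above $R$ no derivative may be lost. A short wave goes around the sphere in time $2\pi$ and is steepened by the long waves it meets. No integer combination of the $\om_\ell$ is a nonzero integer, so this steepening averages out to every order. We turn this into a pseudodifferential energy.

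The following conventions are used throughout.
\begin{itemize}
\item $a\ls b$ means $a\le Cb$. The constant may depend on $s,\dl,p,\al$, but not on $t$, $\ve$ or the parameters $R,\theta,K_1$ introduced later.
\item $\sH_\ell$ is the space of complex spherical harmonics with $-\Delta=\om_\ell^2$. We call $\ell$ the frequency. The projection onto $\sH_\ell$ is $\Pi_\ell$, and $\Pi_{\le N}=\sum_{\ell\le N}\Pi_\ell$.
\item $L=\sum_\ell\ell\,\Pi_\ell$ and $\La=\sqrt{-\Delta}+\Pi_0$.
\item $\langle F,G\rangle=\re\int F\bar G$. Adjoints refer to this real inner product.
\item $\|F\|_n=\|\La^nF\|_{L^2}$ for functions. For tensors, $\|\cdot\|_n$ is the $H^n$ norm.
\item $F_\ell^+=\Pi_\ell F$ and $F_\ell^-=\overline{\Pi_\ell F}$.
\item $\beta\in C^\infty(\R;[0,1])$ vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$, and $\beta_R=\beta(L/R)$.
\item $\Xi(t)=\exp\int_0^t\al$. For $\la=1$, $\Xi(t)\approx(1+t)^\mu$.
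\end{itemize}

\section{Some Preliminaries}

We first study the eigenfrequencies. Recall that for $f\in\sH_\ell$ and $g\in\sH_{\ell'}$,
\begin{equation}\label{prod}
fg,\ \ \nabla f\cdot\nabla g\ \in\bigoplus_{|\ell-\ell'|\le m\le\ell+\ell'}\sH_m .
\end{equation}
The second inclusion follows from the first, as $2\nabla f\cdot\nabla g=\Delta(fg)-f\Delta g-g\Delta f$. For $\bl=(\ell_1,\dots,\ell_k)$ and $\bs\in\{+,-\}^k$, put
\[
\Omega=\sum_{i=1}^k\varsigma_i\,\om_{\ell_i},\qquad \ell_*=\max_i\ell_i .
\]
We call $(\bl,\bs)$ \emph{balanced} if each frequency occurs equally often with the two signs. The \emph{selection rule} is the condition
\begin{equation}\label{sel}
2\ell_*\le\ell_1+\dots+\ell_k .
\end{equation}

\begin{lemma}\label{lem-res}
{\rm(i)} For any $k$, any $\ell_i\ge0$ and any integer $j\ne0$, one has $|\Omega-j|\ge c_k(1+\ell_*)^{-2^k}$.

{\rm(ii)} Suppose that $k\le\ka+1$, all $\ell_i\ge1$, \eqref{sel} holds, and $(\bl,\bs)$ is not balanced. Then $|\Omega|\ge c_k(1+\ell_*)^{-2^k}$.
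\end{lemma}

\begin{proof}
Put $j=0$ in case (ii). It suffices to show that $\Omega\ne j$. Indeed, we may assume $|\Omega-j|\le1$. Then $\Omega-j$ is an algebraic integer with at most $2^k$ conjugates, each of size $O(1+\ell_*)$, and their product is a nonzero integer.

For $\ell\ge1$ we have $\ell^2<\om_\ell^2<(\ell+1)^2$. So $\om_\ell$ is an integer multiple of $\sqrt q$ for a square-free $q>1$, which we call the class of $\ell$. The square roots of distinct square-free positive integers are linearly independent over $\mathbb Q$ \cite{Bes}. This proves (i).

For (ii), define $\tau_\ell>0$ by
\[
(\cosh\tau_\ell,\sinh\tau_\ell)=(2\ell+1,\,2\om_\ell)\ \text{ if } d=2,\qquad
(\cosh\tau_\ell,\sinh\tau_\ell)=(\ell+1,\,\om_\ell)\ \text{ if } d=3 .
\]
If $\ell<\ell'$ have the same class, then $\om_\ell\om_{\ell'}$ is an integer. Hence $\cosh(\tau_{\ell'}-\tau_\ell)$ is an integer larger than $1$, and it is odd when $d=2$. So $e^{\tau_{\ell'}-\tau_\ell}$ is at least $3+\sqrt8$ for $d=2$, and at least $2+\sqrt3$ for $d=3$. In both cases
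\begin{equation}\label{gap}
\frac{\om_{\ell'}}{\om_\ell}=\frac{\sinh\tau_{\ell'}}{\sinh\tau_\ell}>e^{\tau_{\ell'}-\tau_\ell}>\ka-1 .
\end{equation}
Suppose $\Omega=0$. Delete pairs of equal frequencies with opposite signs until no such pair is left. Some terms remain. Let $\ell'$ be the largest remaining frequency, say with sign $+$. The remaining terms in its class sum to zero, so by \eqref{gap} at least $\ka$ of them have sign $-$. Since $k\le\ka+1$, nothing was deleted, and after relabeling the relation reads $\om_{\ell'}=\om_{\ell_1}+\dots+\om_{\ell_\ka}$. As $\om_\ell/\ell$ is strictly decreasing, this forces $\ell'>\ell_1+\dots+\ell_\ka$, contrary to \eqref{sel}.
\end{proof}

Let $\Psi^m$ be the Fr\'echet space of scalar pseudodifferential operators of order $m$ and type $(1,0)$ on $\Sp^d$. Let $S^m$ be the space of $f\in C^\infty(\R)$ with $|f^{(n)}(\tau)|\le C_n(1+|\tau|)^{m-n}$. We use the following standard facts; see \cite[Chapters II, VIII, XII]{Taylor}, and \cite{BGMR} for the same setting.
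\begin{itemize}
\item[(P1)] Adjoints preserve $\Psi^m$, $\Psi^m\Psi^n\subset\Psi^{m+n}$, and $[\Psi^m,\Psi^n]\subset\Psi^{m+n-1}$. Operators in $\Psi^m$ are bounded from $H^m$ to $L^2$.
\item[(P2)] If $f\in S^m$, then $f(L)\in\Psi^m$. In particular, $\La-L-\frac{d-1}2\in\Psi^{-1}$.
\item[(P3)] (Egorov's theorem) The maps $\Theta\mapsto e^{i\tau L}\Theta e^{-i\tau L}$ preserve $\Psi^m$, uniformly in $\tau\in[0,2\pi]$.
\end{itemize}
All these operations are continuous. That is, each seminorm of the result is bounded in terms of finitely many seminorms of the arguments.

We also need real-linear operators $\Theta F=\Theta'F+\Theta''\bar F$. We say that $\Theta$ has order $m$ if $\Theta',\Theta''\in\Psi^m$. We write $\Theta\in\cT^m$ if, in addition, $\Theta''\in\Psi^{m-1}$. By (P1), adjoints preserve $\cT^m$, and
\begin{equation}\label{calc}
\cT^m\cT^n\subset\cT^{m+n},\qquad [\cT^m,\cT^n]\ \text{ consists of operators of order } m+n-1 .
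\end{equation}

Next we rewrite \eqref{euler}. For a real function $f$ and a vector field $\mathbf u$, let $\cI(f,\mathbf u)=f-i\La^{-1}\opdiv\mathbf u$. Then $Z=\cI(r,u)$ and $\cI^*F=(\re F,\nabla\La^{-1}\im F)$. For a real vector field $\bb$ and a real function $\gamma$, define
\[
\mathcal N(\bb,\gamma)(f,\mathbf u)=-\big(\bb\cdot\nabla f+\gamma\opdiv\mathbf u,\ \nabla_{\bb}\mathbf u+\gamma\nabla f\big),\qquad
\cM(\bb,\gamma)=\cI\,\mathcal N(\bb,\gamma)\,\cI^* .
\]
Computing principal symbols gives
\begin{equation}\label{Msymb}
\cM(\bb,\gamma)=-\bb\cdot\nabla-i\gamma\La+(\text{an operator of order }0).
\end{equation}
Thus $\cM\in\cT^1$, and $\cM+\cM^*$ has order $0$.

Let $c=\sqrt{p'}$, $h(\rho)=\int_1^\rho c(y)^2\,dy/y$ and $\sigma=\int_1^\rho c(y)\,dy/y$. We often regard $\rho$ and $c$ as functions of $\sigma$. Put $W=\sigma+i\La\phi$, so that $\|W-Z\|_s\ls A^2$ for small $A$. Since $\nabla_uu=\frac12\nabla|\nabla\phi|^2+\nabla_v\nabla\phi+\nabla_uv$, the equations \eqref{euler} give
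\begin{align}
\p_tZ&=X(Z)-i\al\La\phi+\cM(v,0)Z+e,\label{Zeq}\\
\p_tW&=\cM\big(\nabla\phi+v,\,c(\sigma)\big)W-i\al\La\phi+e,\label{Weq}
\end{align}
where
\[
X(Z)=-\opdiv(\rho\nabla\phi)-i\La(I-\Pi_0)\big(\tfrac12|\nabla\phi|^2+h(\rho)\big),\qquad e=i\La^{-1}\opdiv\nabla_uv .
\]
Because $\opdiv v=0$, we have $\opdiv\nabla_uv=\nabla_iu^j\nabla_jv^i+\mathrm{Ric}(u,v)$. Hence
\begin{equation}\label{ebound}
\|e\|_s\ls B(A+B).
\end{equation}

\begin{lemma}\label{lem-quasi}
There are an integer $s_*\ge3$ and a seminorm $|\cdot|$ on $\cT^0$, both independent of $s$, such that for every symmetric $P\in\cT^0$ and every even $s\ge s_*$,
\[
\big|\langle P\La^sF,\La^s\cM(\bb,\gamma)F\rangle\big|
\ls|P|\,\big(\|(\bb,\gamma)\|_{s_*}\|F\|_s+\|(\bb,\gamma)\|_s\|F\|_3\big)\|F\|_s .
\]
\end{lemma}

\begin{proof}
By \eqref{calc} and \eqref{Msymb}, the operator $P\cM+\cM^*P=[P,\cM]+(\cM+\cM^*)P$ has order $0$. By continuity, its norm on $L^2$ is at most $C|P|\,\|(\bb,\gamma)\|_{s_*}$ for suitable $|\cdot|$ and $s_*$. This bounds $\langle P\La^sF,\cM\La^sF\rangle$.

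It remains to bound $[\La^s,\cM]F$. We have $\La^s=(-\Delta)^{s/2}+\Pi_0$, and the commutator with $\Pi_0$ is harmless. The operators $\cI$ and $\cI^*$ intertwine $-\Delta$ with the Hodge Laplacian $\boldsymbol\Delta$, acting on both components. The commutator $[\boldsymbol\Delta^{s/2},\mathcal N]\,\cI^*F$ is a sum of products of $\nabla^j(\bb,\gamma)$ and $\nabla^k\cI^*F$, with $j,k\le s$ and $j+k\le s+1$. Moser's inequality and the embedding $H^3\subset W^{1,\infty}$ bound its $L^2$ norm by $\|(\bb,\gamma)\|_3\|F\|_s+\|(\bb,\gamma)\|_s\|F\|_3$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

In this section $(\rho,u)$ is a smooth solution of \eqref{euler} with $A$ small and $B\le1$, and $R\ge4\ka$ is a parameter. We keep the vorticity in the estimates, since they are used again in $\S4$ and $\S5$.

\subsection{Estimates of the low frequencies}

\begin{lemma}\label{lem-low}
There is $\nu>0$, depending only on $d$, with the following property. For every sufficiently large even $s$ and every $R$, there is a polynomial $\Elo(Z)$ such that, whenever $R^\nu A\le1$,
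\begin{gather*}
\big|\Elo-\langle(1-\beta_R)\La^sZ,\La^sZ\rangle\big|\ls R^\nu A^3,\\
\Big|\frac{d}{dt}\Elo+2\al\langle(1-\beta_R)\La^{s+1}\phi,\La^{s+1}\phi\rangle\Big|
\ls R^\nu(A^\ka+\al A)A^2+AB(A+B).
\end{gather*}
\end{lemma}

\begin{proof}
\emph{Step 1: a class of polynomials.} On pairs $(r,\phi)$ of mean zero, $X$ is the Hamiltonian vector field of
\[
H=\int_{\Sp^d}\Big(\frac12(1+r)|\nabla\phi|^2+\int_0^rh(1+y)\,dy\Big)
\]
for the bracket $\{F,G\}=\langle\nabla_rF,\nabla_\phi G\rangle-\langle\nabla_\phi F,\nabla_rG\rangle$. Let $H\sim\sum_{k\ge2}H_k$ and $X\sim\sum_{j\ge1}X_j$ be the Taylor series. Then $X_1=-i\La Z$ and $\{F,H_{j+1}\}=dF[X_j]$.

We write a real homogeneous polynomial of degree $k$ as
\begin{equation}\label{expand}
F(Z)=\sum_{\bl,\bs}F_{\bl,\bs}\big(Z_{\ell_1}^{\varsigma_1},\dots,Z_{\ell_k}^{\varsigma_k}\big),
\end{equation}
where $\ell_i\ge1$ and $F_{\bl,\bs}$ is a complex $k$-linear form on $\sH_{\ell_1}\times\dots\times\sH_{\ell_k}$. Call $F$ \emph{admissible} if $F_{\bl,\bs}$ vanishes unless \eqref{sel} holds, and if its norm is at most $C\ell_*^n$ for some $C$ and $n$. Call $F$ \emph{weighted} if the same holds with the bound $C\ell_*^n\min(\ell_*,R)^{2s}$, where $C$ is independent of $R$ and $n$ is independent of $R$ and $s$.

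For now we only evaluate polynomials on finite sums of spherical harmonics. By \eqref{sel}, their gradients are again finite sums. So brackets are well defined and satisfy the Jacobi identity.

Each $H_k$ is admissible, by \eqref{prod} and Sobolev's inequality. The polynomial
\[
E_2=\langle(1-\beta_R)\La^sZ,\La^sZ\rangle
\]
is weighted. A bracket $\{F,G\}$ contracts one slot of $F$ with one slot of $G$ at a common frequency $\ell$, with a factor $O(\om_\ell)$. By \eqref{sel}, $\ell$ is at most the sum of the other frequencies of $F$, and also at most the sum of the other frequencies of $G$. Hence the result again satisfies \eqref{sel}, and only $\ell\ls\ell_*$ contribute. It follows that the bracket of two admissible polynomials is admissible, and that the bracket of an admissible and a weighted polynomial is weighted.

\emph{Step 2: the normal form.} The map $F\mapsto\{F,H_2\}$ multiplies $F_{\bl,\bs}$ by $-i\Omega$. Let $F$ be admissible of degree $k\le\ka+1$. Define $\chi_{\bl,\bs}=F_{\bl,\bs}/(i\Omega)$ for the nonzero unbalanced terms, and $\chi_{\bl,\bs}=0$ otherwise. By Lemma \ref{lem-res}(ii), $\chi$ is admissible. Moreover, $F+\{\chi,H_2\}$ has only balanced terms.

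Apply this successively in degrees $3,\dots,\ka+1$. We obtain an automorphism
\[
\Phi=e^{\{\chi_{\ka+1},\cdot\}}\cdots e^{\{\chi_3,\cdot\}}
\]
of the Lie algebra of formal series, such that $\Phi H$ has only balanced terms in degrees $\le\ka+1$. The flow of $E_2$ multiplies each $\Pi_\ell Z$ by a phase, so $E_2$ commutes with balanced terms. Let $\Elo=E_2+E_3+\dots+E_{\ka+1}$ be the part of $\Phi^{-1}E_2$ of degree $\le\ka+1$. Each $E_k$ is weighted. Since $\{\Phi^{-1}E_2,H\}=\Phi^{-1}\{E_2,\Phi H\}$ has no term of degree $\le\ka+1$,
\begin{equation}\label{cancel}
\sum_{k+j-1\le\ka+1}dE_k[X_j]=0 .
\end{equation}

\emph{Step 3: estimates.} By \eqref{sel}, at least two of the $\ell_i$ are $\ge\ell_*/k$. Therefore the real multilinear form associated with $E_k$ satisfies
\begin{equation}\label{multi}
|E_k(F_1,\dots,F_k)|\ls\sum_{\ell\ge1}\ell^{\,n+k+1}\min(1,R/\ell)^{2s}\prod_{i=1}^k\|F_i\|_{s-1}
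\ls R^\nu\prod_{i=1}^k\|F_i\|_{s-1}.
\end{equation}
Here $\nu$ is the largest of the numbers $n+k+2$, and we require $2s\ge\nu+1$. This gives the first assertion. It also extends \eqref{cancel} to smooth $Z$ by density.

Now differentiate $\Elo$ along \eqref{Zeq}. We have $\|X_j\|_{s-1}\ls A^j$ and $\|X-\sum_{j\le\ka}X_j\|_{s-1}\ls A^{\ka+1}$. So \eqref{cancel} and \eqref{multi} give $|d\Elo[X]|\ls R^\nu A^{\ka+2}$. The damping contributes
\[
-2\al\langle(1-\beta_R)\La^{s+1}\phi,\La^{s+1}\phi\rangle+O(\al R^\nu A^3).
\]
The operators $1-\beta_R$ are bounded in $\Psi^0$, so Lemma \ref{lem-quasi} and \eqref{ebound} give
\[
|dE_2[\cM(v,0)Z+e]|\ls AB(A+B).
\]
For $k\ge3$, the same bound for $E_k$ follows from \eqref{multi} and $R^\nu A\le1$.
\end{proof}

\subsection{Estimates of the high frequencies}

Here we work with \eqref{Weq}. Let $\mathcal Z$ be the real Fr\'echet space of smooth functions $z=\sigma_z+i\La\phi_z$ with $\int\phi_z=0$. The undamped irrotational vector field and its linearization are
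\begin{align*}
Y(z)&=\cM\big(\nabla\phi_z,c(\sigma_z)\big)z,\\
\cA(z)F&=\cM\big(\nabla\phi_z,c(\sigma_z)\big)F+\cM\big(\nabla\La^{-1}\im F,\ c'(\sigma_z)\re F\big)z .
\end{align*}
The last term has order $0$ in $F$. Thus $\cA(z)\in\cT^1$, and $\cA+\cA^*$ has order $0$.

By a \emph{series} we mean a formal sum $\Theta=\sum_{k\ge0}\Theta_k$, where $\Theta_k$ is a continuous homogeneous polynomial of degree $k$ on $\mathcal Z$ with values in one of the above operator spaces. By continuity, each seminorm of $\Theta_k(z)$ is bounded by $C\|z\|_n^k$ for some $n$. We identify $Y$ and $\cA$ with their Taylor series, and we define a derivation on series by
\[
D\Theta=d\Theta[Y].
\]
We call $\Theta_k$ \emph{banded} if the associated multilinear map satisfies
\[
\Pi_\ell\,\Theta_k(z_1,\dots,z_k)\,\Pi_{\ell'}=0\quad\text{whenever } z_i\in\sH_{\ell_i}\text{ and }|\ell-\ell'|>\ell_1+\dots+\ell_k .
\]
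By \eqref{prod}, the terms of $\cA$ are banded (see also \eqref{lin} below). Products, adjoints and $D$ preserve this property.

The following lemma is proved in the Appendix.

\begin{lemma}\label{lem-P}
Let $J\ge1$. For each real $f\in S^0$ there is a polynomial $P[f]=\sum_{k<\ka}P_k[f]$, with values in the symmetric operators of $\cT^0$, such that:

{\rm(i)} $P_0[f]=f(L)$, and $P[f]$ is a finite sum of products $\Theta f(L)\widetilde\Theta$, where $\Theta$ and $\widetilde\Theta$ are banded and independent of $f$;

{\rm(ii)} the terms of degree $<\ka$ in $DP[f]+P[f]\cA+\cA^*P[f]$ have order $-J$;

{\rm(iii)} $P_k[f](z)\in\cT^0$, and the operators of order $-J$ in {\rm(ii)}, are jointly continuous in $(f,z)$.
\end{lemma}

\begin{lemma}\label{lem-high}
Let $J\ge1$. For every even $s\ge s_0(J)$ and every $R$, there is a functional $\Ehi$ of $(r,\phi)$ such that
\begin{gather*}
\big|\Ehi-\langle\beta_R\La^sZ,\La^sZ\rangle\big|\ls A^3,\\
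\Big|\frac{d}{dt}\Ehi+2\al\langle\beta_R\La^{s+1}\phi,\La^{s+1}\phi\rangle\Big|
\ls(R^{-J}+A^\ka+\al A)A^2+AB(A+B).
\end{gather*}
The implicit constants may depend on $J$.
\end{lemma}

\begin{proof}
\emph{Step 1: the functional.} Put $N=R/(4\ka)$, $z=\Pi_{\le N}W$ and $W'=W-z=\sigma'+i\La\phi'$. For $j\ge0$, let $R_j=2^jR$ and
\[
f_j(\tau)=R_j^{-2s}\big(\tau(\tau+d-1)\big)^s\big(\beta(\tau/R_j)-\beta(\tau/R_{j+1})\big).
\]
These functions are supported in $[R_j,4R_j]$ and are bounded in $S^0$, uniformly in $j$ and $R$. Define
\[
\mathbf P=\sum_{j\ge0}R_j^{2s}\,P[f_j](z),\qquad \Ehi=\langle\mathbf PW,W\rangle .
\]
The term of degree $0$ in $\mathbf P$ is $\La^{2s}\beta_R$.

Only finitely many seminorms of the operators in Lemma \ref{lem-P} will be used. Their choice does not depend on $s$, because $s$ enters these operators only through $f_j$. Choose $s_1\ge s_*$, depending only on $J$, so that $\|z\|_{s_1}$ controls these seminorms. Take $s\ge s_1+J+2$. Then
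\begin{equation}\label{tail}
\|W'\|_{s_1+1}\ls R^{-J-1}A .
\end{equation}

Let $\widetilde\Pi_j$ be the projection onto the frequencies in $[R_j/2,5R_j]$. By Lemma \ref{lem-P}(i),
\begin{equation}\label{local}
P[f_j](z)=\widetilde\Pi_j\,P[f_j](z)\,\widetilde\Pi_j .
\end{equation}
Also $\sum_jR_j^{2s}\|\widetilde\Pi_jW\|_0^2\ls A^2$. The first assertion follows, since $P[f_j](z)-f_j(L)$ has norm $O(A)$ on $L^2$ and $\|W-Z\|_s\ls A^2$.

We claim that $P^\flat=\La^{-s}\mathbf P\La^{-s}$ is bounded in the seminorm of Lemma \ref{lem-quasi}. Take $\tilde\beta\in C_0^\infty((\frac14,8))$ equal to $1$ on $[\frac12,5]$, and put
\[
m_j(\tau)=R_j^s\big(\tau(\tau+d-1)\big)^{-s/2}\tilde\beta(\tau/R_j).
\]
By \eqref{local}, $P^\flat=\sum_jm_j(L)P[f_j]m_j(L)$. When $j$ runs over one residue class modulo $5$, the $m_j$ have disjoint supports. The corresponding part of the sum therefore equals $m(L)P[f]m(L)$, where $m=\sum m_j$ and $f=\sum f_j$ are bounded in $S^0$. This proves the claim.

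\emph{Step 2: the equations for $W$ and $z$.} Let $\hat c$ be the Taylor polynomial of $c(\sigma)$ of degree $\ka-1$. Let $\hat Y$ and $\hat\cA$ be defined like $Y$ and $\cA$, with $\hat c$ in place of $c$. Expanding \eqref{Weq} at $z$ gives
\begin{equation}\label{split}
\p_tW=\hat\cA(z)W-i\al\La\phi+g_0+g_1+g_2+g_3+e,
\end{equation}
where
\begin{align*}
g_0&=\hat Y(z)-\hat\cA(z)z, &
g_1&=\cM\big(\nabla\phi',\ \hat c(\sigma)-\hat c(\sigma_z)\big)W',\\
g_2&=\cM\big(0,\ \hat c(\sigma)-\hat c(\sigma_z)-\hat c\,'(\sigma_z)\sigma'\big)z, &
g_3&=\cM\big(v,\ c(\sigma)-\hat c(\sigma)\big)W .
\end{align*}
Next, write $\p_tz=\hat Y(z)+\zeta$. The function
\[
\zeta=\Pi_{\le N}\big(\p_tW-\hat Y(W)\big)+\Pi_{\le N}\big(\hat Y(W)-\hat Y(z)\big)-(I-\Pi_{\le N})\hat Y(z)
\]
has frequencies at most $\ka N$. By \eqref{Weq}, \eqref{ebound}, \eqref{tail} and $\|\hat Y(z)\|_{s-1}\ls A$,
\begin{equation}\label{zeta}
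\|\zeta\|_{s_1}\ls R^{-J}+A^\ka+\al A+B(A+B).
\end{equation}

\emph{Step 3: the energy identity.} Put
\[
\mathcal R_j=dP[f_j](z)[\hat Y(z)]+P[f_j]\hat\cA+\hat\cA^*P[f_j].
\]
Then
\begin{equation}\label{ident}
\frac{d}{dt}\Ehi=\sum_jR_j^{2s}\big\langle(\mathcal R_j+dP[f_j](z)[\zeta])W,W\big\rangle
+2\big\langle\mathbf PW,\ -i\al\La\phi+g_0+g_1+g_2+g_3+e\big\rangle .
\end{equation}
In $\mathcal R_j$ and $dP[f_j](z)[\zeta]$, the factors other than $f_j(L)$ shift frequencies by at most $2\ka N=R/2$. So these operators also satisfy \eqref{local}.

The terms of degree $<\ka$ in $\mathcal R_j$ are those of Lemma \ref{lem-P}(ii). On the range of $\widetilde\Pi_j$ their norm is $O(R^{-J})$. The other terms of $\mathcal R_j$ have order $0$, by \eqref{calc} and because each Taylor coefficient of $\hat\cA+\hat\cA^*$ has order $0$. Their norm is $O(A^\ka)$. Together with \eqref{zeta}, this bounds the sum over $j$ in \eqref{ident} as required.

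The damping term in \eqref{ident} equals $-2\al\langle\beta_R\La^{s+1}\phi,\La^{s+1}\phi\rangle+O(\al A^3)$. The functions $z$ and $g_0$ have frequencies at most $R/4$, so $\mathbf Pz=\mathbf Pg_0=0$. In particular $\mathbf PW=\mathbf PW'$. Lemma \ref{lem-quasi} with $P=P^\flat$, together with \eqref{tail}, now gives
\[
|\langle\mathbf PW',g_1\rangle|\ls R^{-J}A^2,\qquad |\langle\mathbf PW,g_3\rangle|\ls(B+A^\ka)A^2 .
\]
The coefficient in $g_2$ is $(\sigma')^2$ times a polynomial in $\sigma_z$ and $\sigma'$. Hence
\[
\|g_2\|_s\ls\|\sigma'\|_{L^\infty}\,A\,\|z\|_{s+1}\ls R^{-J}A .
\]
This bound, \eqref{ebound} and the $L^2$ boundedness of $P^\flat$ handle the last two terms.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Recall that $\eta=\|\opcurl u(0)\|_{H^{s-1}}\ls\ve$.

\begin{lemma}\label{lem-main}
Let $0<\dl<\frac12$, and let $s\ge s_0(\dl)$ be even. There are $C_1,\theta_0>0$ with the following property. Suppose that $K_1\ge1$, $K_1\ve\le\theta_0$, and that a smooth solution on $[0,T]$ satisfies
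\begin{gather}
A\le K_1\ve\,\Xi^{-1/2},\qquad B\le K_1\eta\,\Xi^{-1},\label{boot}\\
\int_0^T\Big((\ve^2/\Xi)^{(\ka-\dl)/2}+\eta/\Xi\Big)dt\le K_1^{-\ka}.\label{crit}
\end{gather}
Then $A\le C_1\ve\,\Xi^{-1/2}$ on $[0,T]$.
\end{lemma}

\begin{proof}
Fix $J\ge\ka\nu/\dl$. This is possible before choosing $s$, since $\nu$ does not depend on $s$. For small $\theta>0$, let $E_\theta=\Elo+\Ehi$ with $R=\theta^{-\dl/\nu}$. When $A\le\theta$, Lemmas \ref{lem-low} and \ref{lem-high} give
\begin{gather}
|E_\theta-A^2|\ls\theta^{1/2}A^2,\label{E1}\\
\Big|\frac{d}{dt}E_\theta+2\al\|\La\phi\|_s^2\Big|\ls\big(\theta^{\ka-\dl}+\al\theta^{1/2}+B\big)A^2+AB^2 .\label{E2}
\end{gather}
To let the damping act on $r$ as well, put $G=\langle\La^sr,\La^s\phi\rangle$. Then $|G|\le\frac12A^2$, and \eqref{Zeq} gives
\begin{equation}\label{G}
G'=\|\La\phi\|_s^2-\|r\|_s^2-\al G+O\big(A(A+B)^2\big).
\end{equation}

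Choose $t_0$ so that $\al\le1$ on $[t_0,\infty)$. On $[0,t_0]$, the classical energy estimate for the symmetric hyperbolic system satisfied by $(\sigma,u)$ gives $A\ls\ve$. For $t\ge t_0$, define
\[
\theta(t)=\theta_n:=2^{-n}K_1\ve\quad\text{when } 4^n\le\Xi(t)<4^{n+1},\qquad
\mathcal E=\Xi\,\big(E_{\theta(t)}+\al G\big).
\]
By \eqref{boot}, $A\le\theta\le2K_1\ve\,\Xi^{-1/2}$. By \eqref{E1}, $\mathcal E\approx\Xi A^2$. Each time $\theta$ jumps, $\mathcal E$ is multiplied by at most $1+C\theta_n^{1/2}$, and the product of these factors is bounded.

Between the jumps we use $\Xi'=\al\Xi$ and \eqref{E1}--\eqref{G}. The terms $\al A^2$ cancel, and we obtain
\[
\mathcal E'\ls\big(\al^2+|\al'|+\al\theta^{1/2}+\theta^{\ka-\dl}+B\big)\,\mathcal E+\Xi AB^2 .
\]
On each interval where $\theta$ is constant, $\int\al\le\log4$. Hence $\int\al\theta^{1/2}\ls\sum_n\theta_n^{1/2}\ls1$. By \eqref{boot} and \eqref{crit},
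\[
\int_{t_0}^T(\theta^{\ka-\dl}+B)\,dt\ls1,\qquad
\int_{t_0}^T\Xi AB^2\,dt\le K_1^{3-\ka}\,\ve\eta\ls\ve^2 .
\]
With \eqref{alpha}, Gronwall's inequality gives $\mathcal E\ls\ve^2$. The constant does not depend on $K_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The smooth solution exists locally, and it can be continued as long as its $H^s$ norm stays small \cite[Chapter 16]{Taylor3}. Irrotationality is preserved, so $B=\eta=0$.

Take $K_1=2\max(C_1,1)$. By Lemma \ref{lem-main} and continuity, for small $\ve$ the solution exists on $[0,T]$ and satisfies $A\le C_1\ve\,\Xi^{-1/2}$, provided that
\begin{equation}\label{crit1}
\ve^{\ka-\dl}\int_0^T\Xi^{-(\ka-\dl)/2}\,dt\le K_1^{-\ka}.
\end{equation}
In Case 1, choose $\dl$ with $\mu(\ka-\dl)>2$. The integral then converges at infinity, so \eqref{crit1} holds for all $T$ once $\ve$ is small. This proves global existence and \eqref{decay}.
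\end{proof}

\section{Proof of Theorem \ref{thm2}}

\subsection{Estimates of the vorticity}

Regard the vorticity as the two-form $w=du^\flat$. With $\cL$ denoting the Lie derivative, it satisfies
\begin{equation}\label{vort}
(\p_t+\cL_u+\al)w=0 .
\end{equation}
A direct energy estimate gives the growth rate $A+B$, which is not integrable when $\mu\le2$. To first order, however, sound only moves particles back and forth. We remove this displacement.

\begin{lemma}\label{lem-vort}
As long as $A+B$ is small,
\[
B(t)\le C\eta\,\Xi(t)^{-1}\exp\Big(C\int_0^t(B+A^2)\,dt'\Big).
\]
\end{lemma}

\begin{proof}
Let $\xi=\nabla\La^{-2}r$. The continuity equation gives $\p_t\xi=\nabla\phi+\nabla\Delta^{-1}\opdiv(ru)$. Hence
\[
\|\xi\|_{s+1}\ls A,\qquad \|u-\p_t\xi\|_s\ls B+A^2 .
\]
Let $g$ be the round metric and $\Gamma_1,\Gamma_2,\dots$ the rotation fields. If $\Upsilon$ is any one of these tensors, put $\widetilde\Upsilon=\Upsilon-\cL_\xi\Upsilon$. Then $\|\widetilde\Upsilon-\Upsilon\|_s\ls A$, and
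\begin{equation}\label{frame}
\|(\p_t+\cL_u)\widetilde\Upsilon\|_{s-1}=\|\cL_{u-\p_t\xi}\Upsilon-\cL_u\cL_\xi\Upsilon\|_{s-1}\ls B+A^2 .
\end{equation}

For $I=(i_1,\dots,i_n)$ with $0\le n\le s-1$, let $w_I=\cL_{\widetilde\Gamma_{i_1}}\cdots\cL_{\widetilde\Gamma_{i_n}}w$, and set
\[
\mathcal W=\sum_I\int_{\Sp^d}|w_I|_{\tilde g}^2\,d\mathrm{vol}_{\tilde g}.
\]
For any vector field $\bb$, any two-form $w'$ and $1\le k\le s-1$, we have $\|\cL_{\bb}w'\|_{k-1}\ls\|\bb\|_{s-1}\|w'\|_k$. Since the $\Gamma_i$ span each tangent space, it follows that $\mathcal W\approx\|w\|_{s-1}^2\approx B^2$.

The commutator $[\p_t+\cL_u,\cL_{\widetilde\Gamma}]$ is the Lie derivative along $(\p_t+\cL_u)\widetilde\Gamma$. So \eqref{vort}, \eqref{frame} and the same product estimate give
\[
\|(\p_t+\cL_u+\al)w_I\|_0\ls(B+A^2)B .
\]
Finally, $\frac{d}{dt}\int\varpi=\int(\p_t+\cL_u)\varpi$ for every form $\varpi$ of top degree. Applying this to $|w_I|_{\tilde g}^2\,d\mathrm{vol}_{\tilde g}$, and using \eqref{frame} for $\tilde g$, we obtain $\mathcal W'+2\al\mathcal W\ls(B+A^2)\mathcal W$. Gronwall's inequality completes the proof.
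\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

\begin{proof}[Proof of Theorem \ref{thm2}]
Fix $\dl\in(0,\frac12)$. Let $K_1$ be large and then $\ve$ small. Suppose that \eqref{boot} holds on $[0,T]$ and that
\begin{equation}\label{crit2}
(\ve^2+\eta)\int_0^T\Xi^{-1}\,dt\le K_1^{-\ka}.
\end{equation}
Since $\ka-\dl\ge2$ and $\ve^2/\Xi\le1$, this implies \eqref{crit}. Hence $A\le C_1\ve\,\Xi^{-1/2}$ by Lemma \ref{lem-main}. Moreover, $\int_0^T(B+A^2)\,dt\le K_1^{2-\ka}\le1$. So Lemma \ref{lem-vort} gives $B\le C_2\eta\,\Xi^{-1}$, with $C_2$ independent of $K_1$.

With $K_1=2\max(C_1,C_2,1)$, both bounds in \eqref{boot} are improved. By continuity, the solution exists and satisfies \eqref{boot} on every interval $[0,T]$ for which \eqref{crit2} holds. In Case 2 the function $\Xi^{-1}$ is integrable, so \eqref{crit2} holds for all $T$ once $\ve$ is small.
\end{proof}

\section{Proof of Theorem \ref{thm3}}

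\begin{proof}[Proof of Theorem \ref{thm3}]
The criteria \eqref{crit1} and \eqref{crit2} were derived using only \eqref{alpha}. They therefore apply for all $\la\ge1$ and $\mu\ge0$. Since $\Xi\ge1$, condition \eqref{crit1} holds for $T=K_1^{-\ka}\ve^{-\ka+\dl}$, and condition \eqref{crit2} holds for $T=K_1^{-\ka}(\ve^2+\eta)^{-1}$. This gives \eqref{life}, and the bound on the solution follows from \eqref{boot}.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem-P}}

For two series, write $\Theta\equiv\widetilde\Theta$ if the terms of degree $<\ka$ in $\Theta-\widetilde\Theta$ have order $-J-1$. Let $D_0$ be the part of $D$ that preserves the degree, namely differentiation along $-i\La(I-\Pi_0)z$. All exponentials below are formal series in the degree, so no convergence question arises. Call an operator $\cB$ \emph{Hamiltonian} if $i\cB$ is symmetric. Hamiltonian operators form a real Lie algebra. The linear and antilinear parts of a Hamiltonian operator are Hamiltonian, and an antilinear operator is Hamiltonian exactly when it is symmetric.

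\medskip
\emph{Step 1: Hamiltonian form of the linearized equation.} Evaluate $\rho$ and $c$ at $\sigma_z$, and put $a=\sqrt{\rho/c}$, so that $a^2=d\rho/d\sigma$. Write $F=\tilde\sigma+i\La\tilde\phi$, and let $z$ evolve by $Y$. Up to the mean value in the equation for $\tilde\phi$, which contributes a smoothing operator, the equation $\p_tF=\cA(z)F$ reads
\begin{equation}\label{lin}
\p_t(a^2\tilde\sigma)=-\opdiv\big(\rho\nabla\tilde\phi+a^2\tilde\sigma\nabla\phi_z\big),\qquad
\p_t\tilde\phi=-\nabla\phi_z\cdot\nabla\tilde\phi-c\,\tilde\sigma .
\end{equation}
In the variables $q=a\tilde\sigma$ and $\psi=a\tilde\phi$, this becomes
\[
\p_tq=U^*q+V\psi,\qquad \p_t\psi=-cq-U\psi,
\]
where
\[
U=\nabla\phi_z\cdot\nabla-a^{-1}\big(Da+\nabla\phi_z\cdot\nabla a\big),\qquad
V=-a^{-1}\opdiv\big(\rho\nabla(a^{-1}\,\cdot\,)\big).
\]
The operator $V$ is symmetric, and its principal part is $-c\Delta$.

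Define $\cG F=\La^{-1/2}q+i\La^{1/2}\psi$. The operators $\La^{-1/2}a$ and $\La^{1/2}a\La^{-1}$ have the same principal symbol, so $\cG\in\cT^{-1/2}$. Also $\cG_0=\La^{-1/2}$. The computation above says that
\begin{equation}\label{conj}
D\cG+\cG\cA\equiv\cB\cG,
\end{equation}
where $i\cB$ acts on real and imaginary parts by the matrix
\[
\begin{pmatrix}
\La^{1/2}c\La^{1/2}&\La^{1/2}U\La^{-1/2}\\
\La^{-1/2}U^*\La^{1/2}&\La^{-1/2}V\La^{-1/2}
\end{pmatrix}.
\]
This matrix is symmetric, so $\cB$ is Hamiltonian. Modulo order $0$ we have $\cB=-\nabla\phi_z\cdot\nabla-ic\La$, so $\cB\in\cT^1$. After changing $\cB_0$ by a smoothing operator, we may assume $\cB_0=-i\La$. The series $\cG$ and $\cB$ are banded by \eqref{prod}.

\medskip
\emph{Step 2: removing the antilinear part.} Let $\chi$ be a homogeneous polynomial of degree $k\ge1$ whose values are symmetric antilinear operators of order $-1$. Then $\chi\in\cT^0$. The relation \eqref{conj} remains true when $\cG$ is replaced by $e^\chi\cG$ and $\cB$ is replaced by
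\[
e^{\ad\chi}\cB+\sum_{n\ge0}\frac{(\ad\chi)^n}{(n+1)!}D\chi .
\]
By \eqref{calc}, the new series is again Hamiltonian and lies in $\cT^1$. Its terms of degree $<k$ are unchanged. Its term of degree $k$ is
\[
\cB_k+D_0\chi+i(\chi\La+\La\chi).
\]
Suppose that the antilinear part $b$ of $\cB_k$ has order $n\le0$. Take $\chi=\frac i4(\La^{-1}b+b\La^{-1})$, which is symmetric, antilinear and of order $n-1$. Then $i(\chi\La+\La\chi)=-b$ modulo order $n-1$. So the new antilinear part has order $n-1$.

Repeat this finitely many times for $k=1$, then for $k=2$, and so on up to $k=\ka-1$. We arrive at banded series $\cG\in\cT^{-1/2}$ and $\cK\in\Psi^1$ such that
\begin{equation}\label{conj2}
D\cG+\cG\cA\equiv-i\cK\cG,\qquad \cK=\cK^*,\qquad \cK_0=\La,\qquad \cG_0=\La^{-1/2}.
\end{equation}

\medskip
\emph{Step 3: averaging.} Let $\Theta$ be a self-adjoint banded polynomial of degree $k\ge1$ with values in $\Psi^n$, where $n\le1$. Put
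\[
\Theta^{(j)}=\frac1{2\pi}\int_0^{2\pi}e^{-ij\tau}\,e^{i\tau L}\Theta e^{-i\tau L}\,d\tau,\qquad j\in\mathbb Z .
\]
Since $L$ has integer spectrum, $[L,\Theta^{(j)}]=j\Theta^{(j)}$ and $j^2\Theta^{(j)}=[L,[L,\Theta]]^{(j)}$. By (P1) and (P3), each seminorm of $\Theta^{(j)}$ is therefore $O(j^{-2})$.

Expand $\Theta^{(j)}(z)$ as in \eqref{expand}, now allowing $\ell_i=0$. The operator $D_0$ multiplies the term $\Theta^{(j)}_{\bl,\bs}$ by $-i\Omega$. Define
\[
\chi=\sum_{j\ne0}\ \sum_{\bl,\bs}\frac{\Theta^{(j)}_{\bl,\bs}}{i(j-\Omega)} .
\]
By Lemma \ref{lem-res}(i), the divisors cost only a fixed number of derivatives of $z$. So the sum converges and defines a continuous polynomial on $\mathcal Z$ with values in $\Psi^n$. It is banded. It is also self-adjoint, since taking adjoints changes the signs of both $j$ and $\bs$. By construction, $D_0\chi+i[L,\chi]=\Theta-\Theta^{(0)}$. With (P2), this gives
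\begin{equation}\label{homol}
D_0\chi+i[\La,\chi]=\Theta-\Theta^{(0)}\quad\text{modulo }\Psi^{n-2}.
\end{equation}

Since $\chi\in\Psi^1$, the map $e^{i\ad\chi}$ acts on series with values in any $\Psi^m$ and preserves self-adjointness. Moreover,
\[
e^{i\ad\chi}\,(D+i\ad\cK)\,e^{-i\ad\chi}=D+i\ad\cK',\qquad
\cK'=e^{i\ad\chi}\cK-\sum_{m\ge0}\frac{(i\ad\chi)^m}{(m+1)!}D\chi .
\]
The series $\cK'$ is self-adjoint, lies in $\Psi^1$, and agrees with $\cK$ in degrees $<k$. In degree $k$,
\[
\cK'_k=\cK_k-D_0\chi-i[\La,\chi].
\]
Suppose that $\cK_k-\Theta$ commutes with $L$. Then \eqref{homol} shows that $\cK_k'$ commutes with $L$ up to a self-adjoint term in $\Psi^{n-2}$.

Start with $\Theta=\cK_1$ and repeat this finitely many times for $k=1$, then for $k=2$, and so on up to $k=\ka-1$. We obtain a finite composition $\Phi$ of maps $e^{i\ad\chi}$ such that
\begin{equation}\label{aver}
\Phi\,(D+i\ad\cK)\,\Phi^{-1}=D+i\ad\cK^\sharp,
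\end{equation}
where $\cK^\sharp\equiv$ a series commuting with $L$.

\medskip
\emph{Step 4: conclusion.} Put $Q=\Phi^{-1}\big(\La f(L)\big)$. This is a self-adjoint series with values in $\Psi^1$. Since $\La f(L)$ is a function of $L$ and does not depend on $z$, \eqref{aver} gives
\[
DQ+i[\cK,Q]=\Phi^{-1}\big(i[\cK^\sharp,\La f(L)]\big)\equiv0 .
\]
Let $P[f]$ be the part of degree $<\ka$ of the symmetric series $\cG^*Q\cG\in\cT^0$. Then $P_0[f]=f(L)$. Expanding the commutators in $\Phi^{-1}$ gives the product form in (i). By \eqref{conj2}, in degrees $<\ka$ and modulo operators of order $-J$,
\[
DP[f]+P[f]\cA+\cA^*P[f]=\cG^*\big(DQ+i[\cK,Q]\big)\cG=0 .
\]
This is (ii). Neither $\cG$ nor $\Phi$ depends on $f$, and every operation used is continuous, so (iii) holds as well. \qed

\end{document}
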